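\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}

\title{The order of magnitude of the length function for covering codes with covering radius $R$ and codimension at least $2R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
Let $\ell_q(r,R)$ be the least length of a linear code over $\F_q$ with codimension $r$ and covering radius $R$. Counting shows that $\ell_q(r,R)$ has order at least $q^{(r-R)/R}$. When $R\nmid r$ and $q$ is arbitrary, the known upper bounds are larger by a factor of order $\sqrt[R]{\ln q}$. We remove this factor for all $r\ge2R$. For every prime power $q$ we prove
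\begin{align*}
&(a)~~\ell_q(r,R)=O(R^3\ln R)\cdot q^{(r-R)/R}, && R\ge2,~r\ge2R;\\
&(b)~~\ell_q(r,R)=\Theta(R)\cdot q^{(r-R)/R}, && R\ge2,~r\ge9R/2;\\
&(c)~~\ell_q(r,R)=\Big(1+O\Big(\frac{\ln R}{R}\Big)\Big)\frac Re\cdot\frac{q^{r/R}}{q-1}, && R\ge3,~r\ge16R^2\log_2R,
\end{align*}
with absolute implied constants. The codes in $(c)$ have covering density at most $(1+o(1))R\ln R$ as $R\to\infty$, uniformly in $q$. In particular, the order of magnitude of $\ell_q(tR+1,R)$ is determined for each fixed $R$ and all $t\ge2$. The range $R<r<2R$, which contains the case $t=1$, remains open.

The main tool is an iterative construction of saturating sets. At each step, the uncovered points lie on a small proportion of the hyperplanes of a few pencils, and this makes the next step cheaper.

\section{Introduction}

Let $\F_q$ be the field with $q$ elements and $\F_q^*=\F_q\setminus\{0\}$. An $[n,n-r]_q$ code is a subspace of codimension $r$ in $\F_q^n$. We write $\#S$ for the size of a set $S$.

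\begin{definition}
The \emph{covering radius} of an $[n,n-r]_q$ code is the least $R$ such that each vector of $\F_q^r$ is a linear combination of at most $R$ columns of a parity check matrix. We then speak of an $[n,n-r]_qR$ code. Its \emph{covering density} is
\[
\mu=q^{-r}\sum_{i=0}^R\binom ni(q-1)^i\ge1.
\]
The \emph{length function} $\ell_q(r,R)$ is the least $n$ for which an $[n,n-r]_qR$ code exists.
\end{definition}

\begin{definition}
A point set of the projective space $\PG(r-1,q)$ is \emph{$(R-1)$-saturating} if $R$ is the least number such that each point of the space lies in the span of at most $R$ points of the set. The least size of such a set is $s_q(r-1,R-1)$.
\end{definition}

Reading the columns of a parity check matrix as points gives $\ell_q(r,R)=s_q(r-1,R-1)$. For background, see \cite{CHLL,DGMP}.

For fixed $R$, the inequality $\mu\ge1$ gives a lower bound of order $q^{(r-R)/R}$ on the length function. The basic question is whether this order is attained, that is, whether
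\begin{equation}\label{eq:goal}
\ell_q(r,R)\le c\,q^{(r-R)/R}\quad\text{with $c$ independent of $q$.}
\end{equation}
The answer is known to be yes if $R\mid r$ or if $q$ is a suitable perfect power. The general case is stated as an open problem in \cite{DMP21,DMP23}. For arbitrary $q$ and $r=tR+1$, $R\ge3$, Davydov, Marcugini and Pambianco \cite{DMP21} proved
\begin{equation}\label{eq:log}
\ell_q(r,R)\le c\,q^{(r-R)/R}\cdot\sqrt[R]{\ln q}.
\end{equation}
Later work has lowered the constant in \eqref{eq:log} and extended the bound to all $r$, but the logarithm has stayed; see Section~\ref{sec:known}.

In this paper we prove \eqref{eq:goal} for all prime powers $q$ and all $r\ge2R$, with $c$ depending only on $R$. For $r\ge9R/2$ we determine $\ell_q(r,R)$ up to an absolute constant factor. For large $r$ we determine it asymptotically as $R\to\infty$. We obtain no new bound for $R<r<2R$.

The approach is as follows. We write $\F_q^r$ as a sum of $R$ cones, each of size about $q^{r/R}$. If $R\nmid r$, some coordinates have to be shared between two cones. This can be done with constant loss, except when the ratio of two other coordinates lies in a small set $\Lambda\subset\F_q^*$. The vectors left uncovered thus lie on $\#\Lambda$ hyperplanes of a pencil. We cover them by a construction of the same kind, in which one cone takes both coordinates and contains only the ratios from $\Lambda$. The saving in this cone is then spread over all the cones. The new uncovered vectors again lie on hyperplanes of a few pencils, so the step can be repeated, and the sizes of the successive steps form a convergent series.

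Several ingredients have predecessors. Giulietti \cite{Giu} used dilates of additive subgroups to build saturating sets in planes of non-prime order; Lemma~\ref{lem:share} combines this idea with a standard averaging of character sums. The scheme of covering most of the space first, and the remainder at a reduced cost, appears for nonlinear codes in Cooper, Ellis and Kahng \cite{CEK} and in Krivelevich, Sudakov and Vu \cite{KSV}. Section~\ref{sec:large} uses the $q^m$-concatenating construction of Davydov \cite{Dav90}.

Section~\ref{sec:known} recalls the known bounds and Section~\ref{sec:main} states the new ones. The construction is described in Section~\ref{sec:constr}, and its size is estimated in Section~\ref{sec:est}. The bounds for $r\ge2R$ are deduced in Section~\ref{sec:bounds}. Large codimensions are treated in Section~\ref{sec:large}. Section~\ref{sec:open} discusses the remaining range.

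\section{The known upper bounds}\label{sec:known}

\subsection{Bounds of optimal order}

If $r=tR$, the direct sum of $R$ Hamming codes gives
\begin{equation}\label{eq:hamming}
\ell_q(tR,R)\le R\,\frac{q^t-1}{q-1};
\end{equation}
see \cite{DMP19} for refinements. The bound \eqref{eq:goal} is also known when $q$ is an $R$-th power, and when $R=sR'$, $r=tR+s$ and $q$ is an $R'$-th power \cite{DGMP,Den,HN}. For $R\nmid r$ these constructions need a proper subfield of $\F_q$.

\subsection{Bounds for an arbitrary prime power $q$}

For $R=2$, bounds of the form \eqref{eq:log} can be found in \cite{BDGMP,Nagy}. For $R\ge3$, $r=tR+1$ and large $q$, the paper \cite{DMP21} gives \eqref{eq:log} with $c=3.43R$. In \cite{DMP23}, the same authors lower the leading constant to $\sqrt[R]{R!/R^{R-2}}$. Recently, Schillewaert and Verstra\"ete \cite[Theorem 1.9]{SV} obtained complete arcs which, for fixed $r>R\ge2$ and $q\to\infty$, give
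\[
\ell_q(r,R)\le(1+o(1))\sqrt[R]{r(R-1)(R-1)!}\cdot q^{(r-R)/R}\cdot\sqrt[R]{\ln q}.
\]
As far as we know, no bound of smaller order than \eqref{eq:log} was available for $R\nmid r$ and prime $q$.

\subsection{Covering density for large $R$}

As $t\to\infty$, the density of the codes in \eqref{eq:hamming} tends to $R^R/R!$, which is exponential in $R$. For codes that need not be linear, asymptotic density $O(R\ln R)$ is achieved in \cite{KSV}. Green \cite[Problem 40]{Green} asks whether the least asymptotic density $f(R)$ of binary linear codes of radius $R$ tends to infinity. The current bounds on $f(R)$ for $R\le4$ are given in \cite{DMPW}.

\section{The main new results}\label{sec:main}

\begin{notation}\label{not}
For $R\ge2$ we put
\begin{gather*}
N\triangleq\frac{q^{r/R}}{q-1},\qquad g_R\triangleq\lceil R\log_2(2R-2)\rceil,\\
c_R\triangleq72(R+1)g_R+1,\qquad C\triangleq c_2^2=433^2.
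\end{gather*}
Thus $q^{(r-R)/R}<N\le2q^{(r-R)/R}$ and $c_R=O(R^2\ln R)$. From now on, all constants implied by $O(\cdot)$ are absolute.
\end{notation}

\begin{theorem}\label{th:main}
Let $q$ be any prime power and let $R\ge2$.
\begin{description}
\item[(i)] \emph{(The optimal order in $q$)} If $r\ge2R$, then
\[
\tfrac19RN\le\ell_q(r,R)=s_q(r-1,R-1)\le c_RRN.
\]
\item[(ii)] \emph{(The optimal order in $q$, $r$ and $R$)} If $r\ge9R/2$, then
\[
\tfrac19RN\le\ell_q(r,R)\le CRN.
\]
\item[(iii)] \emph{(The optimal constant for large $R$)} If $R\ge3$ and $r\ge16R^2\log_2R$, then
\[
\ell_q(r,R)=\Big(1+O\Big(\frac{\ln R}{R}\Big)\Big)\frac Re\,N,
\]
and a shortest $[n,n-r]_qR$ code has covering density
\[
\mu\le R\ln R+R\ln\ln R+O(R).
\]
\end{description}
\end{theorem}

Taking $r=tR+1$ in (i) and (ii) gives the following improvement of \eqref{eq:log}.

\begin{corollary}
For every prime power $q$ and all $R\ge2$, $t\ge2$,
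\[
\tfrac19R\,q^{t-1}\sqrt[R]{q}\le\ell_q(tR+1,R)\le2c_RR\,q^{t-1}\sqrt[R]{q}.
\]
For $t\ge5$, the factor $c_R$ may be replaced by the absolute constant $C$.
\end{corollary}

For $q=2$, part (iii) gives $f(R)\le(1+o(1))R\ln R$ in Green's problem. The constants $c_R$ and $C$ are not optimized, and for moderate $q$ the explicit bounds cited in Section~\ref{sec:known} remain smaller.

\section{A new construction of coverings by cones}\label{sec:constr}

\subsection{Cones and costs}

A \emph{cone} is a nonempty set of vectors closed under multiplication by all elements of $\F_q$. Unions, sums and direct products of cones are cones. A cone $A$ consists of $0$ and the nonzero vectors of $(\#A-1)/(q-1)$ projective points. A nonempty set $S$ generates the cone $\F_qS$, of size at most $q\cdot\#S$.

\begin{lemma}\label{lem:radius}
Let $r\ge R$. If each vector of $\F_q^r$ is a linear combination of at most $R$ vectors of an $n$-set $S$, then $\ell_q(r,R)\le n$. In particular, if $A_1,\dots,A_R$ are cones with $A_1+\dots+A_R=\F_q^r$, then
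\[
\ell_q(r,R)\le\frac{\#A_1+\dots+\#A_R}{q-1}.
\]
\end{lemma}

\begin{proof}
The only point is to make the covering radius exactly $R$. Choose a basis $h_1,\dots,h_r$ in $S$. For $0\le j\le r$, let $\pi_j$ be the projection onto $\langle h_{j+1},\dots,h_r\rangle$ along $\langle h_1,\dots,h_j\rangle$. Let $\rho_j$ be the covering radius of $\pi_j(S)$ in the image of $\pi_j$; then $\rho_{j+1}\le\rho_j$. The set $\{h_1,\dots,h_j\}\cup(\pi_j(S)\setminus\{0\})$ has at most $n$ elements and covering radius $j+\rho_j$. This number is at most $R$ for $j=0$, equals $r$ for $j=r$, and grows by at most $1$ at each step. So it equals $R$ for some $j$.
\end{proof}

We will need cones of unequal sizes.

\begin{definition}
Fix positive real \emph{weights} $\alpha_1,\dots,\alpha_R$ whose sum is an integer $r$, and let $V=\F_q^r$. The \emph{cost} $\kappa(Y)$ of a nonempty set $Y\subseteq V$ is the least $c$ for which there are cones $A_1,\dots,A_R\subseteq V$ with
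\[
Y\subseteq A_1+\dots+A_R,\qquad\#A_i\le c\,q^{\alpha_i}\quad(1\le i\le R).
\]
We put $\kappa(\emptyset)=0$.
\end{definition}

The cost is monotone and invariant under invertible linear maps. Taking unions of cones shows that $\kappa(Y\cup Y')\le\kappa(Y)+\kappa(Y')$. Taking subspaces of dimensions at most $\lceil\alpha_i\rceil$, or at most $\lfloor\alpha_i\rfloor$, as the cones, we get
\begin{equation}\label{eq:trivial}
\kappa(V)\le q;\qquad\kappa(U)\le1\text{ for each subspace $U$ with }\dim U\le r-R.
\end{equation}

\subsection{Sharing a coordinate between two cones}

\begin{lemma}\label{lem:doubling}
For each real $x$ with $1\le x\le q$ there is a set $P\subseteq\F_q$ with $\#P\ge x$ and $\#(P-P)\le3x$.
\end{lemma}

\begin{proof}
If $x=q$, take $P=\F_q$. Otherwise, let $p$ be the characteristic. Take an additive subgroup $H$ with $\#H\le x<p\cdot\#H$ and an element $h\notin H$. Put $m=\lceil x/\#H\rceil\le p$ and $P=H+\{0,h,\dots,(m-1)h\}$. Then $\#P=m\cdot\#H\ge x$ and $\#(P-P)\le(2m-1)\#H\le3x$.
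\end{proof}

\begin{lemma}\label{lem:share}
Let $0\le\theta\le1$ and let $k\ge1$ be an integer. There are sets $I,J\subseteq\F_q$ and $\Lambda\subseteq\F_q^*$ with
\[
\#I\le3kq^{\theta},\qquad\#J\le6q^{1-\theta},\qquad\#\Lambda\le2^{-k}(q-1),
\]
such that $I+\sigma J=\F_q$ for every $\sigma\in\F_q^*\setminus\Lambda$.
\end{lemma}

\begin{proof}
Put $x=q^\theta$. If $x\le2$, take $I=\{0\}$, $J=\F_q$ and $\Lambda=\emptyset$. Now let $x>2$. By Lemma~\ref{lem:doubling}, there are sets $P,Q$ with $\#P\ge x$ and $\#Q\ge2q/x$ such that $I_0=P-P$ and $J=Q-Q$ satisfy $\#I_0\le3x$ and $\#J\le6q/x$.

Let $\chi$ be a nontrivial additive character of $\F_q$, and put
\[
a(\xi)=\Big|\frac1{\#P}\sum_{u\in P}\chi(\xi u)\Big|^2,\qquad
b(\xi)=\Big|\frac1{\#Q}\sum_{u\in Q}\chi(\xi u)\Big|^2,
\]
\[
W(\sigma)=\sum_{\xi\ne0}a(\xi)b(\sigma\xi).
\]
Let $z\in\F_q$. For independent uniformly random $u,u'\in P$ and $v,v'\in Q$, the probability that $u-u'+\sigma(v-v')=z$ is
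\[
\frac1q\sum_{\xi\in\F_q}a(\xi)b(\sigma\xi)\chi(-\xi z)\ge\frac{1-W(\sigma)}q.
\]
Hence $I_0+\sigma J=\F_q$ for every $\sigma\in\F_q^*$ outside $\Lambda_0=\{\sigma\in\F_q^*:W(\sigma)\ge1\}$. By Parseval's identity,
\[
\#\Lambda_0\le\sum_{\sigma\ne0}W(\sigma)=\Big(\frac q{\#P}-1\Big)\Big(\frac q{\#Q}-1\Big)\le\frac qx\Big(\frac x2-1\Big)\le\frac{q-1}2.
\]

Choose $\gamma_1,\dots,\gamma_k\in\F_q^*$ independently and uniformly. The expected size of $\Lambda=\bigcap_i\gamma_i\Lambda_0$ is at most $2^{-k}(q-1)$. Fix a choice that meets this bound, and put $I=\bigcup_i\gamma_iI_0$. If $\sigma\in\F_q^*\setminus\Lambda$, then $\sigma/\gamma_i\notin\Lambda_0$ for some $i$, and
\[
I+\sigma J\supseteq\gamma_i\big(I_0+(\sigma/\gamma_i)J\big)=\F_q.\qedhere
\]
\end{proof}

\subsection{One step of the iterative process}

In this subsection we assume that $R\ge2$ and
\begin{equation}\label{eq:weights}
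\alpha_1\ge2,\qquad\alpha_i\ge2+\frac1R\quad(1<i<R),\qquad\alpha_R\ge1+\frac1R.
\end{equation}
Then $r>2R-1$, so $d\triangleq r-R-1\ge1$. Fix a basis $\be_0,\dots,\be_R,\bff_1,\dots,\bff_d$ of $V$, with coordinates $x_0,\dots,x_R,z_1,\dots,z_d$. For distinct $a,b\in\{0,\dots,R\}$ and $\Lambda\subseteq\F_q^*$ put
\[
T\triangleq\{v\in V:x_0x_1\cdots x_R\ne0\},\qquad T(a,b,\Lambda)\triangleq\{v\in T:x_a/x_b\in\Lambda\}.
\]
Thus $T(a,b,\Lambda)$ lies on $\#\Lambda$ hyperplanes of a pencil.

\begin{proposition}\label{prop:step}
Let $1/q\le\delta\le1$ and $\#\Lambda\le\delta q$, and let $k\ge1$ be an integer. Then there are sets $T(a_i,b_i,\Lambda_i)$, $1\le i\le R-1$, with $\#\Lambda_i\le2^{-k}q$ and
\[
\kappa\big(T(a,b,\Lambda)\big)\le18k\,\delta^{1/R}+\sum_{i=1}^{R-1}\kappa\big(T(a_i,b_i,\Lambda_i)\big).
\]
\end{proposition}

\begin{proof}
We may assume that $\Lambda\ne\emptyset$ and, after permuting $x_0,\dots,x_R$, that $(a,b)=(0,1)$. The first cone will supply $x_0$ and $x_1$, and the $i$-th cone will supply $x_i$ for $i\ge2$. It remains to distribute the coordinates $z_j$.

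\emph{The shares.} Write $\delta=q^{-\varepsilon}$ with $0\le\varepsilon\le1$, and put
\[
w_1=\alpha_1-2+\varepsilon-\frac\varepsilon R,\qquad w_i=\alpha_i-1-\frac\varepsilon R\quad(2\le i\le R).
\]
These numbers add up to $d$. By \eqref{eq:weights} they are nonnegative, and $w_i\ge1$ for $1<i<R$. Put $s_0=0$ and $s_i=w_1+\dots+w_i$. The intervals $[s_{i-1},s_i]$ divide $[0,d]$, and each open interval $(j-1,j)$ contains at most one of the points $s_1,\dots,s_{R-1}$.

For $1\le j\le d$ we define sets $I_{1j},\dots,I_{Rj}\subseteq\F_q$.
\begin{itemize}
\item If $(j-1,j)$ contains none of these points, it lies in one interval $[s_{i-1},s_i]$. Put $I_{ij}=\F_q$.
\item If $(j-1,j)$ contains $s_i$, it is divided between $[s_{i-1},s_i]$ and $[s_i,s_{i+1}]$, in parts of lengths $\theta=s_i-j+1$ and $1-\theta$. Apply Lemma~\ref{lem:share} with $\theta$ and $k$. Put $I_{ij}=I$ and $I_{i+1,j}=J$, and call the exceptional set $\Lambda_i$.
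\end{itemize}
All the other sets $I_{ij}$ are $\{0\}$. If $s_i$ is an integer, $1\le i\le R-1$, put $\Lambda_i=\emptyset$. For each $i$, the factors $3k$ and $6$ of Lemma~\ref{lem:share} occur at most once each, at the two ends of $[s_{i-1},s_i]$. Therefore
\begin{equation}\label{eq:product}
\prod_{j=1}^d\#I_{ij}\le18k\,q^{w_i}.
\end{equation}

\emph{The cones.} Let $A_i=\F_qS_i$, where
\begin{align*}
S_1&=\Big\{\sigma\be_0+\be_1+\sum_jy_j\bff_j:\sigma\in\Lambda,~y_j\in I_{1j}\Big\},\\
S_i&=\Big\{\be_i+\sum_jy_j\bff_j:y_j\in I_{ij}\Big\},\qquad2\le i\le R.
\end{align*}
By \eqref{eq:product},
\begin{align*}
\#A_1&\le q\cdot\delta q\cdot18k\,q^{w_1}=18k\,\delta^{1/R}q^{\alpha_1},\\
\#A_i&\le q\cdot18k\,q^{w_i}=18k\,\delta^{1/R}q^{\alpha_i},\qquad2\le i\le R.
\end{align*}

\emph{The covered vectors.} Let $v\in T(0,1,\Lambda)$ be such that $x_{i+1}/x_i\notin\Lambda_i$ for $1\le i\le R-1$. We look for $u_i\in S_i$ with $v=x_1u_1+\dots+x_Ru_R$. Taking $\sigma=x_0/x_1\in\Lambda$ in $u_1$ gives the right values of $x_0,\dots,x_R$. What remains is one condition for each $j$, namely
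\[
z_j\in x_1I_{1j}+\dots+x_RI_{Rj},
\]
and these conditions involve disjoint sets of unknowns. The right-hand side is either $x_i\F_q$ or $x_i\big(I+(x_{i+1}/x_i)J\big)$ for some $i$. In both cases it equals $\F_q$. Thus
\[
T(0,1,\Lambda)\subseteq(A_1+\dots+A_R)\cup\bigcup_{i=1}^{R-1}T(i+1,i,\Lambda_i),
\]
and the assertion follows from the subadditivity of $\kappa$.
\end{proof}

The sets $T(a_i,b_i,\Lambda_i)$ have the same form as $T(a,b,\Lambda)$, and the old condition $x_a/x_b\in\Lambda$ has been dropped from them. This is why the step can be repeated any number of times in a space of fixed dimension.

\begin{example}
Let $R=2$, $r=5$ and $\alpha_1=\alpha_2=5/2$. The step uses the points
\[
(\sigma,1,0,y,0),~~\sigma\in\Lambda,~y\in I,\qquad(0,0,1,y',z),~~y'\in J,~z\in\F_q,
\]
of $\PG(4,q)$, where $\#I\le3k\sqrt{q/\delta}$ and $\#J\le6\sqrt{\delta q}$. There are $O(k\sqrt\delta\,q^{3/2})$ of them. They cover the vectors of $T$ with $x_0/x_1\in\Lambda$, apart from some with $x_2/x_1\in\Lambda_1$. In the next step the coordinates $x_0$ and $x_2$ exchange roles.
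\end{example}

\section{Estimates of the sizes of the cones}\label{sec:est}

\begin{theorem}\label{th:weighted}
Let $R\ge2$, and let the weights $\alpha_1,\dots,\alpha_R$ satisfy \eqref{eq:weights} and have integer sum $r$. For every prime power $q$ there are cones $A_i$ with
\[
A_1+\dots+A_R=\F_q^r,\qquad\#A_i\le c_R\,q^{\alpha_i}\quad(1\le i\le R).
\]
\end{theorem}

\begin{proof}
Write $g=g_R$, so that $(R-1)2^{-g/R}\le1/2$. For $m\ge0$, let $\kappa_m$ be the largest cost of a set $T(a,b,\Lambda)$ with $\#\Lambda\le2^{-gm}q$. If $2^{-gm}<1/q$, all these sets are empty and $\kappa_m=0$. Otherwise, Proposition~\ref{prop:step} with $\delta=2^{-gm}$ and $k=g(m+1)$ gives
\[
\kappa_m\le18g(m+1)2^{-gm/R}+(R-1)\kappa_{m+1}.
\]
Since $T=T(0,1,\F_q^*)$, we obtain
\begin{align*}
\kappa(T)\le\kappa_0&\le18g\sum_{m\ge0}(m+1)\big((R-1)2^{-g/R}\big)^m\\
&\le18g\sum_{m\ge0}(m+1)2^{-m}=72g.
\end{align*}

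We now pass from $T$ to $V$. If $q<(R+1)^2$, then $\kappa(V)\le q<c_R$ by \eqref{eq:trivial}. Otherwise, choose pairwise disjoint sets $E_0,\dots,E_R\subseteq\F_q$, each of size $R+1$. Let $\varphi_l$ be the linear map of $V$ that keeps $z_1,\dots,z_d$ and replaces $(x_0,\dots,x_R)$ by the values of the polynomial $x_0+x_1\tau+\dots+x_R\tau^R$ at the points $\tau\in E_l$. This map is invertible. A nonzero polynomial of degree at most $R$ has no root in at least one of the sets $E_l$. Hence
\[
V=U\cup\bigcup_{l=0}^R\varphi_l^{-1}(T),\qquad U=\{v:x_0=\dots=x_R=0\}.
\]
By \eqref{eq:trivial}, $\kappa(V)\le1+(R+1)\cdot72g=c_R$.
\end{proof}

When the weights are larger, the case $R=2$ can be applied repeatedly. This removes the dependence of the constant on $R$.

\begin{theorem}\label{th:absolute}
Let $R\ge2$, and let the weights $\alpha_1,\dots,\alpha_R\ge9/2$ have integer sum $r$. For every prime power $q$ there are cones $A_i$ with
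\[
A_1+\dots+A_R=\F_q^r,\qquad\#A_i\le C\,q^{\alpha_i}\quad(1\le i\le R).
\]
\end{theorem}

\begin{proof}
We split each weight as $\alpha_i=\beta_i+\gamma_i$. Put $\beta_1=0$ and $\beta_R=\alpha_R$. For $i=1,\dots,R-2$ in turn, choose $\beta_{i+1}\in[3/2,5/2)$ so that $\gamma_i+\beta_{i+1}$ is an integer. The numbers $d_i=\gamma_i+\beta_{i+1}$, $1\le i\le R-1$, add up to $r$, so the last of them is an integer too. Write $\F_q^r=V_1\oplus\dots\oplus V_{R-1}$ with $\dim V_i=d_i$.

For $1\le i\le R-1$ we have $\gamma_i\ge2$ and $\beta_{i+1}\ge3/2$. So Theorem~\ref{th:weighted}, for two cones, gives cones $G_i,B_{i+1}\subseteq V_i$ with
\[
G_i+B_{i+1}=V_i,\qquad\#G_i\le c_2q^{\gamma_i},\qquad\#B_{i+1}\le c_2q^{\beta_{i+1}}.
\]
Put $B_1=G_R=\{0\}$ and $A_i=B_i+G_i$. Then $\#A_i\le c_2^2q^{\alpha_i}$, and the sum of the cones $A_i$ is $V_1+\dots+V_{R-1}=\F_q^r$.
\end{proof}

\section{Bounds on the length function $\ell_q(r,R)$, $r\ge2R$}\label{sec:bounds}

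For $x\ge0$ we have
\[
\frac{(x+R)^R}{R!}=\sum_{i=0}^R\frac{x^i}{i!}\cdot\frac{R^{R-i}}{(R-i)!}\ge\sum_{i=0}^R\frac{x^i}{i!}.
\]
With $x=n(q-1)$, this shows that every $[n,n-r]_qR$ code satisfies
\begin{equation}\label{eq:density}
1\le\mu\le\frac{(n(q-1)+R)^R}{R!\,q^r}.
\end{equation}
As $\sqrt[R]{R!}\ge R/e$, it follows that
\begin{equation}\label{eq:lower}
\ell_q(r,R)\ge\Big(\frac1e-q^{-r/R}\Big)RN.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}(i),(ii)]
If $r\ge2R$, then $q^{r/R}\ge4$. Since $1/e-1/4>1/9$, the lower bounds follow from \eqref{eq:lower}.

For $r=2R$, the upper bound follows from \eqref{eq:hamming}. For $r\ge2R+1$, the weights $\alpha_i=r/R$ satisfy \eqref{eq:weights}, so Theorem~\ref{th:weighted} and Lemma~\ref{lem:radius} give $\ell_q(r,R)\le c_RRN$. For $r\ge9R/2$ we use Theorem~\ref{th:absolute} instead.
\end{proof}

\section{Bounds on the length function for large codimension}\label{sec:large}

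In this section $R\ge3$ and
\[
K\triangleq R\ln(R\ln R),\qquad\delta\triangleq16e^{-K}.
\]
Note that $1\le K\le R^2$, $e^K\le R^{2R}$, $\delta<1$ and $\delta^{1/R}\le3/(R\ln R)$.

We start from a random set that covers all but a proportion $\delta$ of a space of small dimension, and lift it to codimension $r$. The uncovered vectors are then determined by few coordinates. These coordinates can be given to a single cone, and Theorem~\ref{th:absolute} completes the covering cheaply.

\subsection{An almost saturating starting set}

We use Janson's inequality \cite[Theorem 8.1.1]{AS} in the following form. Let $X$ contain each element of a finite set independently with probability $\eta$, and let $\E$ be a family of subsets. Put $\nu=\sum_{E\in\E}\eta^{\#E}$ and $\Delta=\sum\eta^{\#(E\cup E')}$, where the last sum is over the ordered pairs of distinct intersecting members of $\E$. Then the probability that $X$ contains no member of $\E$ is at most $e^{-\nu+\Delta/2}$.

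\begin{lemma}\label{lem:almost}
Let $D$ be an integer with $q^{D/R-1}\ge R^6$, and put
\[
M=\frac{\sqrt[R]{K\,R!\,q^D}}{q-1}.
\]
There are a point set $X\subseteq\PG(D-1,q)$ and a cone $F\subseteq\F_q^D$ with
\[
\#X\le(1+R^{-2})M,\qquad\#F\le\delta q^D,
\]
such that each vector outside $F$ is a linear combination, with nonzero coefficients, of exactly $R$ distinct points of $X$.
\end{lemma}

\begin{proof}
We have $M\ge R^6$. Let $X$ contain each point independently with probability $\eta=(q-1)M/q^D$. This is at most $1$, because $\sqrt[R]{K\,R!}\le R^2\le q^{D-D/R}$.

Fix a nonzero $v\in\F_q^D$. Let $\E$ be the family of the sets of $R$ independent points of which $v$ is a combination with nonzero coefficients. Each member of $\E$ corresponds to exactly $R!$ ordered $R$-tuples of independent vectors with sum $v$. The sums of all independent $R$-tuples are equidistributed over the nonzero vectors, since the general linear group is transitive on these. Hence
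\[
\#\E=\frac1{R!}\prod_{i=1}^{R-1}(q^D-q^i),\qquad\nu=K\prod_{i=1}^{R-1}(1-q^{i-D}).
\]
As $\sum_{i<R}q^{i-D}\le q^{R-D}\le R^{-6R}\le1/K$, we get $K-1\le\nu\le K$.

A given set of $j$ points, $1\le j\le R-1$, lies in at most
\[
\frac{(q-1)^jq^{D(R-j-1)}}{(R-j)!}
\]
members of $\E$. Indeed, there are $(q-1)^j$ choices of nonzero vectors on the given points. The other $R-j$ vectors have a prescribed sum, and their order is irrelevant. Therefore
\begin{align*}
\Delta&\le\nu\sum_{j=1}^{R-1}\binom Rj\frac{(q-1)^jq^{D(R-j-1)}}{(R-j)!}\,\eta^{R-j}
=\nu K\sum_{j=1}^{R-1}\binom Rj\frac{R!}{(R-j)!}\,M^{-j}\\
&\le K^2\big(e^{R^2/M}-1\big)\le R^4\cdot2R^{-4}=2.
\end{align*}
By Janson's inequality, $X$ contains no member of $\E$ with probability at most $e^{2-K}$.

Let $F$ consist of $0$ and all $v$ for which this happens. Then $F$ is a cone. By Markov's inequality, with probability at least $1/2$ we have
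\[
\#F\le1+2e^{2-K}q^D\le\delta q^D,
\]
where we used $e^K\le q^D$. The mean and the variance of $\#X$ are at most $M$. By Chebyshev's inequality, $\#X>(1+R^{-2})M$ with probability at most $R^4/M\le1/9$. So both bounds hold for some $X$.
\end{proof}

\subsection{Lifting and completion}

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
Let $D$ be the least integer with $D\equiv r\pmod R$ and $D\ge R(1+6\log_qR)$. Then $q^{D/R-1}\ge R^6$ and $D\le8R\log_2R$. Write $r=D+mR$. Since $r\ge16R^2\log_2R$, we have
\[
m\ge D,\qquad r/R-D\ge9/2.
\]
Take $X$, $F$ and $M$ from Lemma~\ref{lem:almost}, and fix a representative vector for each point of $X$.

\emph{Lifting.} Identify $\F_q^r$ with $\F_q^D\times\F_{q^m}^R$. As $\#X\le q^D\le q^m$, we can assign distinct elements $\beta_h\in\F_{q^m}$ to the points $h\in X$. Following \cite{Dav90}, put
\[
S=\big\{(h;\,\xi,\beta_h\xi,\dots,\beta_h^{R-1}\xi):h\in X,~\xi\in\F_{q^m}\big\}.
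\]
Consider a vector $(u;w_0,\dots,w_{R-1})$ with $u\notin F$. Write $u=\sum_{i=1}^R\lambda_ih_i$ with distinct $h_i\in X$ and $\lambda_i\in\F_q^*$. The system
\[
\sum_{i=1}^R\beta_{h_i}^{\,l}\lambda_i\xi_i=w_l,\qquad0\le l\le R-1,
\]
has a solution $\xi_1,\dots,\xi_R\in\F_{q^m}$, because its matrix is a nonsingular Vandermonde matrix with rescaled columns. So the vector is a combination of $R$ elements of $S$. Also,
\begin{equation}\label{eq:lift}
\#S\le(1+R^{-2})Mq^m=(1+R^{-2})\sqrt[R]{K\,R!}\cdot N.
\end{equation}

\emph{Completion.} It remains to cover $F\times\F_q^{mR}$. Define weights by
\[
q^{\alpha_1}=\frac{\delta^{1/R}q^{r/R}}{\delta q^D},\qquad q^{\alpha_i}=\delta^{1/R}q^{r/R}\quad(2\le i\le R).
\]
Their sum is $r-D=mR$. Since $\delta q^D\ge1$ and $\delta<1$, we have $\alpha_i\ge\alpha_1\ge r/R-D\ge9/2$. By Theorem~\ref{th:absolute}, there are cones $B_i$ with $B_1+\dots+B_R=\F_q^{mR}$ and $\#B_i\le Cq^{\alpha_i}$. The cones
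\[
F\times B_1,\quad\{0\}\times B_2,\quad\dots,\quad\{0\}\times B_R
\]
have sum $F\times\F_q^{mR}$, and each has size at most $C\delta^{1/R}q^{r/R}$. Together they contain at most $CR\delta^{1/R}N$ projective points.

\emph{The estimate.} Add these points to $S$. By Lemma~\ref{lem:radius}, \eqref{eq:lift} and the inequality $R\le e\sqrt[R]{K\,R!}$,
\begin{equation}\label{eq:final}
\ell_q(r,R)\le\Big(1+\frac1{R^2}+\frac{3eC}{R\ln R}\Big)\sqrt[R]{K\,R!}\cdot N.
\end{equation}
By Stirling's formula, $\sqrt[R]{K\,R!}=(1+O(\ln R/R))R/e$. Since $q^{-r/R}\le R^{-2}$, the bounds \eqref{eq:lower} and \eqref{eq:final} give the asymptotic formula for $\ell_q(r,R)$. Finally, by \eqref{eq:density} and \eqref{eq:final}, a shortest code has density
\begin{align*}
\mu&\le K\Big(1+\frac1{R^2}+\frac{3eC}{R\ln R}+eq^{-r/R}\Big)^R=K\Big(1+O\Big(\frac1{\ln R}\Big)\Big)\\
&=R\ln R+R\ln\ln R+O(R).\qedhere
\end{align*}
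\end{proof}

\section{The remaining range $R<r<2R$}\label{sec:open}

It is natural to ask whether \eqref{eq:goal} holds for all $r>R$. Theorem~\ref{th:main} leaves this undecided for exactly $R-1$ codimensions, namely $r=R+1,\dots,2R-1$. For these, the best upper bounds for arbitrary $q$ that we know still have the form \eqref{eq:log}. This includes $\ell_q(R+1,R)$, and in particular $1$-saturating sets in $\PG(2,q)$.

Our construction does not reach this range. In Proposition~\ref{prop:step}, the first cone has a separate point for each ratio in $\Lambda$. In the early steps $\#\Lambda$ has order $q$, whereas for $r<2R$ a set satisfying \eqref{eq:goal} has only $o(q)$ points.

\begin{thebibliography}{99}

\bibitem{AS}
N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th edition, Wiley, 2016.

\bibitem{BDGMP}
D. Bartoli, A. A. Davydov, M. Giulietti, S. Marcugini and F. Pambianco, New bounds for linear codes of covering radii 2 and 3, \emph{Cryptogr. Commun.}, \textbf{11} (2019), 903--920.

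\bibitem{CHLL}
G. Cohen, I. Honkala, S. Litsyn and A. Lobstein, \emph{Covering Codes}, North-Holland, Amsterdam, 1997.

\bibitem{CEK}
J. N. Cooper, R. B. Ellis and A. B. Kahng, Asymmetric binary covering codes, \emph{J. Combin. Theory Ser. A}, \textbf{100} (2002), 232--249.

\bibitem{Dav90}
A. A. Davydov, Construction of linear covering codes, \emph{Probl. Inform. Transmiss.}, \textbf{26} (1990), 317--331.

\bibitem{DGMP}
A. A. Davydov, M. Giulietti, S. Marcugini and F. Pambianco, Linear nonbinary covering codes and saturating sets in projective spaces, \emph{Adv. Math. Commun.}, \textbf{5} (2011), 119--147.

\bibitem{DMP19}
A. A. Davydov, S. Marcugini and F. Pambianco, New covering codes of radius $R$, codimension $tR$ and $tR+\frac R2$, and saturating sets in projective spaces, \emph{Des. Codes Cryptogr.}, \textbf{87} (2019), 2771--2792.

\bibitem{DMP21}
A. A. Davydov, S. Marcugini and F. Pambianco, Upper bounds on the length function for covering codes with covering radius $R$ and codimension $tR+1$, arXiv:2108.13609 (2021).

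\bibitem{DMP23}
A. A. Davydov, S. Marcugini and F. Pambianco, Further results on covering codes with radius $R$ and codimension $tR+1$, arXiv:2310.02715 (2023).

\bibitem{DMPW}
A. A. Davydov, S. Marcugini, F. Pambianco and S. Wu, Further results on binary linear covering codes and saturating sets in projective spaces, arXiv:2609.16078 (2026).

\bibitem{Den}
L. Denaux, Constructing saturating sets in projective spaces using subgeometries, arXiv:2008.13459 (2020).

\bibitem{Giu}
M. Giulietti, On small dense sets in Galois planes, \emph{Electron. J. Combin.}, \textbf{14} (2007), \#R75.

\bibitem{Green}
B. Green, 100 open problems, manuscript.

\bibitem{HN}
T. H\'eger and Z. L. Nagy, Short minimal codes and covering codes via strong blocking sets in projective spaces, \emph{IEEE Trans. Inform. Theory}, doi:10.1109/TIT.2021.3123730.

\bibitem{KSV}
M. Krivelevich, B. Sudakov and V. H. Vu, Covering codes with improved density, \emph{IEEE Trans. Inform. Theory}, \textbf{49} (2003), 1812--1815.

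\bibitem{Nagy}
Z. L. Nagy, Saturating sets in projective planes and hypergraph covers, \emph{Discrete Math.}, \textbf{341} (2018), 1078--1083.

\bibitem{SV}
J. Schillewaert and J. Verstra\"ete, Maximal independent sets in set systems, arXiv:2611.20167 (2026).

\end{thebibliography}

\end{document}
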